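\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sA}{\mathcal A}
\newcommand{\sH}{\mathcal H}
\newcommand{\sI}{\mathcal I}
\newcommand{\sL}{\mathcal L}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Sy}{\mathrm S}
\newcommand{\IH}{I\!H}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Betti numbers and weights of singular moduli spaces]{Betti numbers of O'Grady's singular spaces and weights of moduli spaces of sheaves}
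\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J42 (primary), 14D20, 32S35 (secondary)}
\keywords{O'Grady's varieties, mixed Hodge structures, intersection cohomology}

\begin{document}

\begin{abstract}
We determine all rational cohomology groups of O'Grady's singular moduli spaces of dimension ten and six, with their mixed Hodge structures. The first has no odd cohomology, and the only nonzero odd Betti number of the second is $b_5=120$. We then consider any Mukai vector of positive square on a K3 or abelian surface, and prove that the cohomology of the moduli space is pure exactly when a symplectic resolution exists. For K3 surfaces we also find the optimal bound for the weights in terms of the divisibility of the Mukai vector.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and notations}

Consider a complex projective K3 or abelian surface $X$ and a Mukai vector $v=mw$, where $w$ is primitive and $w^2=2k>0$. As usual, $w$ has positive rank, or $w=(0,c,a)$ with $c$ effective and $a\ne0$. The moduli space $M_v$ of sheaves which are semistable for a $v$-generic polarization is a projective symplectic variety of dimension $2km^2+2$, singular if $m\ge2$. When $X$ is abelian, $K_v\subset M_v$ denotes a fiber of the Albanese map. For $m\geq 2$ these varieties have a symplectic resolution if and only if $(m,k)=(2,1)$, by \cite{OG99,OG03,LS06,KLS06}. In that case we write $M:=M_v$ if $X$ is a K3 surface and $K:=K_v$ if $X$ is abelian. These are O'Grady's singular spaces, of dimension $10$ and $6$.

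The Hodge numbers of the resolutions $\wt M$ and $\wt K$ were found in \cite{dCRS21} and \cite{MRS18}. For $Y=M,K$, Bertini and Giovenzana \cite{BG} proved that $H^{2i}(Y)$ injects into $H^{2i}(\wt Y)$ and that $H^{2i}(Y)$ and $H^{2i+1}(Y)$ are pure of weight $2i$. They computed $b_i(M)$ for $i\le5$ and $i\ge16$, and $b_i(K)$ for $i\le 3$ and $i\ge10$. They bounded the other Betti numbers, showing in particular that $b_5(K)\neq0$, and left open whether $M$ has odd cohomology. We first complete this computation.

In the next two statements $U:=H^2(Y)$ and $\Sy^i:=\Sym^iU$. Each summand in the tables is Tate twisted so that its weight equals the degree.

\begin{theorem}\label{thm M}
Let $M$ be O'Grady's singular space of dimension $10$.
\begin{itemize}
\item The odd cohomology of $M$ vanishes, and $H^*(M)\to H^*(\wt M)$ is injective.
\item The even Betti numbers and Hodge structures are the following.
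\[
\begin{array}{c|r|l||c|r|l}
i&b_i&H^i(M)&i&b_i&H^i(M)\\ \hline
0&1&\Q&12&15755&\Sy^4\oplus\Sy^2\oplus U^{\otimes2}\\
2&23&U&14&2346&\Sy^3\oplus U^{\oplus2}\\
4&276&\Sy^2&16&277&\Sy^2\oplus\Q\\
6&2323&\Sy^3\oplus U&18&23&U\\
8&15480&\Sy^4\oplus U^{\otimes2}\oplus\Q&20&1&\Q\\
10&87101&\Sy^5\oplus(U\otimes\Sy^2)\oplus U&&&
\end{array}
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm K}
Let $K$ be O'Grady's singular space of dimension $6$.
\begin{itemize}
\item We have $H^5(K)\cong\Q(-2)^{\oplus120}$, and the other odd cohomology groups vanish.
\item The even Betti numbers and Hodge structures are the following.
\[
\begin{array}{c|r|l||c|r|l}
i&b_i&H^i(K)&i&b_i&H^i(K)\\ \hline
0&1&\Q&8&171&\Sy^2\oplus U\oplus\Q^{\oplus136}\\
2&7&U&10&7&U\\
4&35&\Sy^2\oplus U&12&1&\Q\\
6&1178&\Sy^3\oplus\Lambda^2U\oplus U^{\oplus136}\oplus\Q^{\oplus121}&&&
\end{array}
\]
\end{itemize}
\end{theorem}

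This gives $\chi(M)=123606$, as in \cite{BG}, and $\chi(K)=1280$. The value $1208$ in the arXiv version of \cite{BG} is a misprint: the alternating sum from which it is derived there equals $1280$.

We next remove the restriction on the Mukai vector. We say that the cohomology of a variety is \emph{pure} if $H^i$ is pure of weight $i$ for every $i$.

\begin{theorem}\label{thm purity}
Let $m\ge2$ and $k\ge1$.
\begin{itemize}
\item The cohomology of $M_v$ is pure if and only if $(m,k)=(2,1)$, that is, if and only if $M_v$ has a symplectic resolution.
\item If $X$ is a K3 surface, this is also equivalent to the vanishing of the odd cohomology of $M_v$.
\item If $X$ is abelian, the cohomology of $K_v$ is never pure.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm weights}
Let $X$ be a K3 surface and $m\ge2$.
\begin{itemize}
\item The weights of $H^i(M_v)$ are even and lie in the interval $[i-m+1,i]$.
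\item If $k$ is large enough with respect to $m$, the weight $i-m+1$ occurs in $H^i(M_v)$ for some $i$.
\end{itemize}
\end{theorem}

The evenness of the weights rests on the recent preprint \cite{DHKSV}, which is not needed anywhere else. The two qualitative statements of \cite{BG} now extend to an infinite series.

\begin{corollary}
Let $X$ be a K3 surface, $v=2w$, and $k\geq 1$ arbitrary. Then $H^{2i}(M_v)$ and $H^{2i+1}(M_v)$ are pure of weight $2i$, and $H^{2i}(M_v)$ injects into the cohomology of any resolution.
\end{corollary}
\begin{proof}
The first claim is Theorem \ref{thm weights} for $m=2$. The second follows because the kernel of the pullback to a resolution is the part of $H^{2i}$ of weight $<2i$.
\end{proof}

We do not compute the individual Betti numbers of $M_v$ for $m\geq 2$ and $(m,k)\ne(2,1)$, and we prove Theorem \ref{thm weights} only for K3 surfaces.

\begin{remark}
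All the proofs compare ordinary and intersection cohomology. The decomposition theorem for O'Grady's resolutions already appears in \cite{dCRS21,Wu}. Related comparisons for rank two Higgs bundles were made by Felisetti and Mauri \cite{FM22} in genus two, and by Mauri \cite[\S5.5]{Mau}, who showed that purity fails in large genus. For $M$ and $K$ we use the Looijenga--Lunts--Verbitsky (LLV) algebra beyond the Verbitsky component, as proposed in \cite{BG}, relying on \cite{GKLR,FSY22}. For the other spaces we look only at Hodge types $(1,q)$. The point is that they are governed by one explicit constructible sheaf.
\end{remark}

\subsection*{Notations}
Cohomology has rational coefficients. The intersection complex $\sI_Y$ is normalized to be $\Q$ in degree $0$ on the smooth locus. We write $\gr^p$ for the $p$-th graded piece of the Hodge filtration. If $X=A$ is abelian, we put $T:=A\times A^\vee$.

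\section{The intersection complex of O'Grady's singularity}\label{sec OG}

In this section $(m,k)=(2,1)$ and $Y$ is $M_v$ or $K$. Put $\Sigma:=Y^{sing}$ and $\Omega:=\Sigma^{sing}$; they have codimension $2$ and $6$. We recall the following from \cite{LS06,PR13,MRS18}; see also \cite[\S2]{BG}.

If $Y=M_v$, then $\Sigma\cong\Sym^2M_w$ and $\Omega\cong M_w$ is the diagonal. Here $M_w$ is of $K3^{[2]}$-type or isomorphic to $T$. If $Y=K$, then $\Sigma\cong T/\pm1$ and $\Omega$ consists of $256$ points. The blow-up $\pi\colon\wt Y\to Y$ of $\Sigma$ is a symplectic resolution. Its fibers over $\Sigma\smallsetminus\Omega$ are projective lines, and its fiber $G_y$ over $y\in\Omega$ is a smooth quadric threefold.

\subsection{The comparison sequence}

\begin{proposition}\label{prop sequence}
There is a decomposition into Hodge structures and $H^*(Y)$-modules
\begin{equation}\label{eq decomposition}
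H^*(\wt Y)=\IH^*(Y)\oplus H^{*-2}(\Sigma)(-1)\oplus H^{*-6}(\Omega)(-3),
\end{equation}
and an $H^*(Y)$-linear exact sequence of mixed Hodge structures
\begin{equation}\label{eq sequence}
\cdots\to H^i(Y)\xrightarrow{\pi^*}\IH^i(Y)\xrightarrow{\ \theta\ }H^{i-4}(\Omega)(-2)\to H^{i+1}(Y)\to\cdots.
\end{equation}
The restriction $H^4(\wt Y)\to H^4(G_y)$ vanishes on the summand $H^2(\Sigma)$, and on $\IH^4(Y)$ it is the value of $\theta$ at $y$.
\end{proposition}
\begin{proof}
The map $\pi$ is semismall with irreducible fibers, and all three strata are relevant. Moreover $\Sigma$ is a rational homology manifold. The decomposition theorem \cite{dCM02,Sai90} therefore reads
\[
R\pi_*\Q=\sI_Y\oplus\Q_\Sigma(-1)[-2]\oplus\Q_\Omega(-3)[-6].
\]
Each of $H^0,H^2,H^4,H^6$ of $G_y$ has dimension one, and the odd groups vanish. Comparing stalks, the only nonzero cohomology sheaves of $\sI_Y$ are $\sH^0=\Q_Y$ and $\sH^4=R^4\pi_*\Q$. The square of an ample class identifies the latter with $\Q_\Omega(-2)$. The triangle $\Q_Y\to\sI_Y\to\Q_\Omega(-2)[-4]$ gives \eqref{eq sequence}, and the last claim follows by taking stalks at $y$.
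\end{proof}

\begin{corollary}\label{cor surjective}
If $Y=M_v$ and $H^*(Y)\to H^*(\Omega)$ is surjective, then $\theta$ is surjective and the cohomology of $Y$ is pure.
\end{corollary}
\begin{proof}
The square of an ample class is nonzero on $G_y$ and $\Omega$ is connected. So the image of $\theta$ contains $1\in H^0(\Omega)$, and by linearity $\theta$ is onto. Then $H^*(Y)$ injects into $\IH^*(Y)$.
\end{proof}

\subsection{The action of the LLV algebra}
Let $Y=M$ or $K$, and let $e\in H^2(\wt Y)$ be the class of the exceptional divisor. For the Beauville--Bogomolov form, $H^2(\wt Y)=U\oplus\Q e$ is an orthogonal sum and $e$ has negative square \cite{PR13}. Let
\[
V=\Q\oplus H^2(\wt Y)\oplus\Q,\qquad W=\Q\oplus U\oplus\Q
\]
be obtained by adding a hyperbolic plane, with the three summands in degrees $-2,0,2$.

We use the following facts from \cite{LL97,Ver96}. A class $a\in H^2(\wt Y)$ of nonzero square satisfies hard Lefschetz, and the operators $L_a,\Lambda_a$ generate an action of $\so(V)$ on $H^*(\wt Y)$, graded around the middle degree. The subalgebra $\so(H^2(\wt Y))$ acts by derivations. Its real form contains the operator which is multiplication by $\sqrt{-1}(p-q)$ on $H^{p,q}$.

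This operator kills $e$, so it lies in the real form of $\so(U)$. Hence an isomorphism of $\so(U)$-modules is an isomorphism of Hodge structures up to a Tate twist. The $L_a,\Lambda_a$ with $a\in U$ generate $\so(W)$. The next lemma follows the approach of \cite[\S3]{FSY22}.

\begin{lemma}\label{lem submodules}
The summands in \eqref{eq decomposition} are $\so(W)$-submodules, and the summand $H^0(\Sigma)$ is spanned by $e$.
\end{lemma}
\begin{proof}
For $a\in U$ of nonzero square, the three projectors commute with $L_a$ and with the grading. They therefore commute with $\Lambda_a$. The only $\so(U)$-stable line in $U\oplus\Q e$ is $\Q e$.
\end{proof}

Write $V_\lambda$ and $W_\lambda$ for the irreducible modules of highest weight $\lambda$. Green, Kim, Laza and Robles \cite{GKLR} proved that
\[
H^*(\wt M)\cong V_{(5)}\oplus V_{(2,2)},\qquad H^*(\wt K)\cong V_{(3)}\oplus\Lambda^3V\oplus V^{\oplus135}\oplus\Q^{\oplus240}.
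\]
All these modules are defined over $\Q$, so the isomorphisms exist over $\Q$. Restricting to $\so(W)$ by the branching rule, we get
\begin{align}
H^*(\wt M)&\cong\textstyle\bigoplus_{j=0}^5W_{(j)}\oplus W_{(2,2)}\oplus W_{(2,1)}\oplus W_{(2)},\label{eq branch M}\\
H^*(\wt K)&\cong W_{(3)}\oplus W_{(2)}\oplus\Lambda^3W\oplus\Lambda^2W\oplus W^{\oplus136}\oplus\Q^{\oplus376}.\label{eq branch K}
\end{align}
The graded pieces of $W_{(j)}$ are $\Sy^0,\Sy^1,\dots,\Sy^j,\dots,\Sy^1,\Sy^0$, and the lowest one generates $W_{(j)}$ under the $L_a$. Conversely, a nonzero $\so(U)$-invariant vector of degree $-2j$ which is killed by all the $\Lambda_a$ generates a copy of $W_{(j)}$.

\section{The cohomology of the ten dimensional space}

\begin{proposition}\label{prop IH M}
The restriction $H^*(M)\to H^*(\Omega)$ is surjective, and
\[
\IH^*(M)\cong W_{(5)}\oplus W_{(3)}\oplus W\oplus W_{(2,1)}.
\]
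\end{proposition}
\begin{proof}
The class $1\in H^0(\Omega)$ spans the lowest piece of the third summand in \eqref{eq decomposition}, and it has centered degree $-4$. It therefore generates a copy of $W_{(2)}$. This has dimension $324=\dim H^*(\Omega)$. Hence $H^*(\Omega)\cong W_{(2)}$, and $H^*(\Omega)$ is generated by the image of $U$. (This surjectivity is also contained in \cite[\S5]{BG}.)

Since $H^1(\Omega)=0$, the pullback of $a\in U$ along $\Omega\times\Omega\to\Sigma$ is $\frac12(a|_\Omega\otimes1+1\otimes a|_\Omega)$. After rescaling degree $2i$ by $2^i$, the identification $H^*(\Sigma)=\Sym^2H^*(\Omega)$ commutes with all the $L_a$, and hence with $\so(W)$. So
\[
H^*(\Sigma)\cong\Sym^2W_{(2)}\cong W_{(4)}\oplus W_{(2,2)}\oplus W_{(2)}\oplus\Q.
\]
It remains to remove $H^*(\Sigma)$ and $H^*(\Omega)$ from \eqref{eq branch M}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm M}]
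By Corollary \ref{cor surjective}, the sequence \eqref{eq sequence} breaks into short exact sequences
\[
0\to H^i(M)\to\IH^i(M)\to H^{i-4}(\Omega)(-2)\to0.
\]
This proves the first item. From $W\otimes\Sym^2W\cong\Sym^3W\oplus W_{(2,1)}\oplus W$ one finds that $W_{(2,1)}$ contributes $U$, $U^{\otimes2}$, $U\oplus R$, $U^{\otimes2}$, $U$ in degrees $6,8,\dots,14$, where $R\oplus\Sy^3=U\otimes\Sy^2$. Proposition \ref{prop IH M} now gives
\begin{gather*}
\IH^0=\Q,\quad\IH^2=U,\quad\IH^4=\Sy^2\oplus\Q,\quad\IH^6=\Sy^3\oplus U^{\oplus2},\\
\IH^8=\Sy^4\oplus\Sy^2\oplus U^{\otimes2}\oplus\Q,\quad\IH^{10}=\Sy^5\oplus(U\otimes\Sy^2)\oplus U^{\oplus2},
\end{gather*}
and $\IH^{20-i}\cong\IH^i$. Polarizable Hodge structures form a semisimple category. So $H^*(M)$ is obtained by removing $\Q,U,\Sy^2,U,\Q$ in degrees $4,6,8,10,12$. Since $\dim U=23$, we get the table.
\end{proof}

\section{The cohomology of the six dimensional space}

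Here $\dim U=7$ and $\theta$ is not surjective, so its rank has to be computed.

\begin{proposition}\label{prop IH K}
We have $H^*(\Sigma)\cong W_{(2)}\oplus\Lambda^3W$ and
\[
\IH^*(K)\cong W_{(3)}\oplus\Lambda^2W\oplus W^{\oplus136}\oplus\Q^{\oplus120}.
\]
\end{proposition}
\begin{proof}
The space $H^*(\Sigma)=H^{even}(T)$ has dimension $128$, and $h^{2,0}(\Sigma)=6$. The class $1\in H^0(\Sigma)$ generates a copy of $W_{(2)}$, which has dimension $44$ and contributes $1$ to $h^{2,0}(\Sigma)$. A complement has dimension $84$ and contributes $5$ to $h^{3,1}(\wt K)$.

By \eqref{eq branch K} this complement is a sum of copies of $\Lambda^3W$, $\Lambda^2W$, $W$ and $\Q$, the first two occurring at most once. Their contributions to $h^{3,1}$ are $5,1,0,0$. So the complement contains $\Lambda^3W$, which has dimension $84$. Finally the summand $H^0(\Omega)$ is $\Q^{\oplus256}$, and the formula for $\IH^*(K)$ follows from \eqref{eq branch K}.
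\end{proof}

In particular
\begin{equation}\label{eq degree four}
\IH^4(K)\cong\Sy^2\oplus U\oplus\Q^{\oplus136},\qquad H^4(\Sigma)\cong\Sy^2\oplus\Lambda^3U\oplus U.
\end{equation}

\begin{proposition}\label{prop rank}
The kernel $H^4(K)$ of $\theta\colon\IH^4(K)\to\Q(-2)^{\oplus256}$ is isomorphic to $\Sy^2\oplus U$. Thus $\theta$ has rank $136$.
\end{proposition}
\begin{proof}
Let $y\in\Omega$. The classes of $U$ vanish on $G_y$ and an ample class does not, so $e|_{G_y}\neq0$. Hence the component of $\theta$ at $y$ is a nonzero multiple of
\[
x\longmapsto\int_{\wt K}x\cdot e\cdot[G_y].
\]
The class $[G_y]$ lies in the middle degree and is killed by all $L_a$ with $a\in U$, so it is $\so(W)$-invariant. As $\so(U)$ acts by derivations and kills $e$, the functional above is $\so(U)$-invariant. Therefore $H^4(K)$ is an $\so(U)$-submodule of $\IH^4(K)$ containing every nontrivial irreducible summand. It also contains the invariant line in $\Sym^2H^2(K)$.

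It remains to see that $H^4(K)$ has no other invariants. Multiplication by $e$ is $\so(U)$-equivariant, and it is injective on $H^4(\wt K)$ because $e$ satisfies hard Lefschetz. By Lemma \ref{lem submodules} and the $H^*(K)$-linearity of \eqref{eq decomposition}, it maps $H^4(K)$ into the summand $H^4(\Sigma)$. By \eqref{eq degree four}, the invariants of $H^4(\Sigma)$ have dimension one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm K}]
Since $\Omega$ is finite, \eqref{eq sequence} gives $H^i(K)=\IH^i(K)$ for $i\ne4,5$, and these groups are read off from Proposition \ref{prop IH K}. As $\IH^5(K)=0$, the group $H^5(K)$ is the cokernel of $\theta$. Proposition \ref{prop rank} gives $H^4(K)$ and $b_5(K)=256-136=120$.
\end{proof}

\section{The intersection complex for an arbitrary Mukai vector}\label{sec general}

For fixed $(m,k)$ and a fixed kind of surface, the spaces $M_v$ are connected by locally trivial algebraic deformations \cite[Theorem 1.7]{PR23}. In such a family the cohomology groups form a variation of mixed Hodge structure, so the mixed Hodge numbers are constant. From now on we may therefore assume
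\[
NS(X)=\Z h,\qquad h^2=2k,\qquad w=(0,h,1).
\]
Write $M_a:=M_{aw}$, with stable locus $M_a^s$ and dimension $2n_a$, where $n_a=ka^2+1$. Let $M_0$ be a point, and put $n:=n_m$ and $\sI:=\sI_{M_m}$.

A point of $M_m$ is a polystable sheaf $F=\bigoplus F_i^{\oplus r_i}$ with distinct $F_i\in M^s_{a_i}$. Fixing the pairs $(a_i,r_i)$ defines a stratum of dimension $2\sum n_{a_i}$. Since $n_{a+b}-n_a-n_b=2kab-1$, the singular locus has codimension $2(2k(m-1)-1)$. For $m\geq 2$ and $(m,k)\ne(2,1)$ this is at least $6$.

\subsection{Hodge sheaves}
The derived category of mixed Hodge modules has a t-structure lifting the ordinary one \cite[4.6]{Sai90}. We call the objects of its heart \emph{Hodge sheaves}. We use two standard facts.
\begin{itemize}
\item[(H1)] Suppose that the Hodge types $(p,q)$ in the stalks of a complex $\mathcal N$ satisfy $a\le p\le b$. Then those of $H_c^*(\mathcal N)$ satisfy $a\le p\le b+\dim\operatorname{supp}\mathcal N$. By stratifying, this reduces to a variation on a smooth variety, where it follows from the filtered logarithmic de Rham complex.
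\item[(H2)] Any morphism of sheaves between Hodge sheaves with stalks of type $(0,0)$ is a morphism of Hodge sheaves. Indeed, the mixed Hodge structure on the space of sheaf morphisms embeds into a product of such spaces for stalks, so it has type $(0,0)$.
\end{itemize}

\subsection{Local structure}
Let $G=\operatorname{Aut}F=\prod GL_{r_i}$ and $PG=G/\C^*$, and let $Z\subset\operatorname{Ext}^1(F,F)$ be the cone $\{x\cup x=0\}$. This is the zero fiber of the moment map of a quiver. Near $[F]$, the morphism $\rho\colon\mathfrak M_m\to M_m$ from the stack of semistable sheaves is \'etale locally isomorphic to $[Z/G]\to Z\git G$ \cite{Dav24}. The stratum through $[F]$ corresponds to $\bigoplus\operatorname{Ext}^1(F_i,F_i)$, which splits off as a linear factor. So the sheaves $\sH^i(\sI)$ are locally constant along the strata.

\begin{lemma}\label{lem Tate}
The sheaves $\sH^{2i+1}(\sI)$ vanish, and the stalks of $\sH^{2i}(\sI)$ are sums of copies of $\Q(-i)$.
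\end{lemma}
\begin{proof}
This follows from two theorems of Davison. The direct image with compact supports of $\Q_{[Z/G]}$ on $Z\git G$ is pure \cite{Dav24}, hence a sum of shifted simple Hodge modules. Generically the map is a $\C^*$-gerbe, so one summand is $\sI_{Z\git G}(1)[2]$. Moreover $H_c^*([Z/G])$ is a sum of terms $\Q(-i)[-2i]$ \cite{Dav23}. The same then holds for $\IH_c^*(Z\git G)$ and, by duality, for $\IH^*(Z\git G)$. The latter is the stalk at the vertex of the cone.
\end{proof}

\subsection{The sheaf of additive functions}
Direct sum defines finite maps $s_a\colon M_a\times M_{m-a}\to M_m$ for $1\le a\le m$. The stalk of $\bigoplus_as_{a*}\Q$ at $[F]$ is the space of functions $\varphi$ on the set of isomorphism classes of nonzero direct summands of $F$. Let $\sA$ be the subsheaf defined by the equations
\[
\varphi(F'\oplus F'')=\varphi(F')+\varphi(F'').
\]
It is the kernel of a combination of pullbacks to triple products, and so a Hodge sheaf with stalks of type $(0,0)$. An element of its stalk is given by arbitrary values on the $F_i$. Evaluation at $F$ defines an exact sequence
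\begin{equation}\label{eq A0}
0\to\sA^0\to\sA\to\Q_{M_m}\to0.
\end{equation}
Filter $\sA$ by the subsheaves of functions vanishing on all summands in $M_b$ with $b<a$. A function in the $a$-th subsheaf vanishes on the non-stable summands in $M_a$, and takes arbitrary values on the stable ones. The graded pieces are therefore
\begin{equation}\label{eq pieces}
s_{a!}\,\Q_{M_a^s\times M_{m-a}},\qquad1\le a\le m.
\end{equation}

\begin{proposition}\label{prop H2}
If $m\ge2$ and $(m,k)\ne(2,1)$, then $\sH^2(\sI)\cong\sA^0(-1)$ as Hodge sheaves.
\end{proposition}
\begin{proof}
By (H2) and Lemma \ref{lem Tate} it suffices to identify the underlying sheaves.

As $Z$ is a cone, the stalk of $R^2\rho_*\Q$ at $[F]$ is $H^2(BG)$, the space of rational characters of $G$. Letting scalars act on the first summand gives a morphism $B\C^*\times\mathfrak M_a\times\mathfrak M_{m-a}\to\mathfrak M_m$. Pulling back and taking the K\"unneth component along $H^2(B\C^*)$, we obtain $R^2\rho_*\Q\to s_{a*}\Q$. On stalks, the character $\prod\det_i^{c_i}$ goes to the function $\bigoplus F_i^{\oplus r_i'}\mapsto\sum c_ir_i'$. Hence $R^2\rho_*\Q\cong\sA$. If $\rho'$ denotes the map from the $\C^*$-rigidification of $\mathfrak M_m$, this identifies $R^2\rho'_*\Q$ with $\sA^0$.

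Let $\iota\colon M_m^s\to M_m$ be the inclusion. The singular locus has codimension at least $6$, so $\sH^2(\sI)=R^2\iota_*\Q$. Since $\rho'$ is an isomorphism over $M_m^s$, there is a restriction map $R^2\rho'_*\Q\to R^2\iota_*\Q$. On stalks it is
\[
H^2_{PG}(Z)\to H^2_{PG}(Z^s),
\]
where $Z^s\subset Z^{reg}$ is the preimage of the stable locus. To prove that it is bijective, it suffices to show that $H^i(Z)\cong H^i(Z^s)$ for $i\le2$.

As $(m,k)\neq(2,1)$, the variety $Z$ is a complete intersection whose singular locus has codimension at least $4$ \cite[\S3]{KLS06}. Thus $\Q_Z[\dim Z]$ is perverse \cite[Theorem 5.1.20]{Dim}, and cohomology with supports in $Z^{sing}$ vanishes in degrees $\le3$. This gives $H^i(Z)\cong H^i(Z^{reg})$ for $i\le2$. By \cite[Corollary 6.4]{CB03}, the preimage in $Z$ of a stratum of codimension $c$ has codimension at least $c/2$. So $Z^{reg}\smallsetminus Z^s$ has codimension at least $3$ in the manifold $Z^{reg}$, and removing it does not change $H^i$ for $i\le2$.
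\end{proof}

\begin{corollary}\label{cor sequence general}
If $m\ge2$ and $(m,k)\ne(2,1)$, there is an exact sequence
\[
\cdots\to\gr^1H^i(M_m)\to\gr^1\IH^i(M_m)\to\gr^0H^{i-2}(\sA^0)\to\gr^1H^{i+1}(M_m)\to\cdots
\]
in which type $(0,q)$ in the third term corresponds to type $(1,q+1)$ in the others.
\end{corollary}
\begin{proof}
The cone of $\Q\to\sI$ is $\tau_{\ge2}\sI$. By Lemma \ref{lem Tate} and (H1), the complex $\tau_{\ge3}\sI$ contributes nothing to $\gr^1$. Now apply Proposition \ref{prop H2}.
\end{proof}

\section{The failure of purity}

For a graded mixed Hodge structure $H^*$ put
\[
P^p(H^*):=\sum_{i,q}(-1)^{i-p-q}\,h^{p,q}(H^i)\,t^q,
\]
and write $P^p(Y):=P^p(H_c^*(Y))$ for a variety $Y$. These polynomials are additive in long exact sequences. They have nonnegative coefficients if $H^*$ is pure. Moreover $P^0$ is multiplicative, and $\deg P^0(Y)\le\dim Y$. We abbreviate $[r]:=1+t^2+\dots+t^{2r}$.

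If $X$ is abelian, then $M_a$ is the quotient of $K_{aw}\times T$ by a finite group $\Gamma$, which acts on $T$ by translations and preserves the symplectic form of $K_{aw}$ \cite{Yos01,PR23}. Hence
\begin{equation}\label{eq Kunneth}
H^*(M_a)\cong H^*(T)\otimes H^*(K_{aw})^\Gamma.
\end{equation}
The singularities of $M_a$ are rational. So $\gr^0H^q(M_a)=H^q(M_a,\mathcal O)$ has type $(0,q)$ and is conjugate to the space of reflexive $q$-forms. By the main theorem of \cite{PR23}, the reflexive forms on $M_a$ (K3 case) and on $K_{aw}$ (abelian case) are spanned by the powers of the symplectic form. Thus, for $a\ge1$,
\begin{equation}\label{eq beta}
\beta_a:=P^0(M_a)=\begin{cases}[n_a]&\text{if $X$ is a K3 surface,}\\(1+t)^4[n_a-2]&\text{if $X$ is abelian.}\end{cases}
\end{equation}

Until the proof of Theorem \ref{thm purity} we assume $m\ge2$ and $(m,k)\ne(2,1)$. Proposition \ref{prop appendix} in the appendix and the formula of G\"ottsche and Soergel \cite{GS93} give
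\begin{equation}\label{eq IH1}
P^1(\IH^*(M_m))=\begin{cases}20t[n-1]+t(1+t^2)[n-2]&\text{if $X$ is a K3 surface,}\\(1+t)^4\bigl(4[n-2]+Q\bigr)&\text{if $X$ is abelian,}\end{cases}
\end{equation}
where $Q=4t[n-3]+t(1+t^2)[n-4]+4t^2[n-4]$. Put $D:=P^0(H^*(\sA^0))$ and $\beta_0:=1$. Corollary \ref{cor sequence general}, together with \eqref{eq A0} and \eqref{eq pieces}, yields
\begin{equation}\label{eq master}
P^1(M_m)=P^1(\IH^*(M_m))-tD,\qquad D=\sum_{a=1}^mP^0(M_a^s)\,\beta_{m-a}-\beta_m.
\end{equation}
In the abelian case we divide by $(1+t)^4$ and use \eqref{eq Kunneth}. This shows that $D':=D/(1+t)^4$ is a polynomial and that
\begin{equation}\label{eq master abelian}
P^1\bigl(H^*(K_v)^\Gamma\bigr)=Q-tD'.
\end{equation}

\begin{lemma}\label{lem coefficients}
\begin{enumerate}
\item If $X$ is a K3 surface, then $t^{2j}$ has coefficient $2$ in $D$ for some $j<n$.
\item If $X$ is abelian, then some odd power of $t$ has coefficient at least $8$ in $D'$.
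\end{enumerate}
\end{lemma}
\begin{proof}
The complement of the stable locus is homeomorphic to $\Sym^2M_1$ for $m=2$. For $m=3$ it is the disjoint union of $M_2^s\times M_1$ and $\Sym^3M_1$. So \eqref{eq master} becomes
\[
D=\beta_1^2-P^0(\Sym^2M_1)\quad(m=2),\qquad D=\beta_1\beta_2-P^0(\Sym^3M_1)\quad(m=3).
\]

\emph{The case $m=2$, $k\ge2$.} For a K3 surface, the coefficient of $t^6$ counts the pairs $0\le a<b\le k+1$ with $a+b=3$, and there are two. For an abelian surface, write $\gr^0H^*(M_1)=\Lambda^*\C^4\otimes R$, where $R$ has Poincar\'e polynomial $[k-1]$. The part of its tensor square which is anti-invariant under the transposition is
\[
\Lambda^*\C^4\otimes\bigl(\Lambda^{even}\C^4\otimes\Lambda^2R\ \oplus\ \Lambda^{odd}\C^4\otimes\Sym^2R\bigr).
\]
So $t^3$ has coefficient $4+4=8$ in $D'$.

\emph{The case $(m,k)=(3,1)$.} For a K3 surface, $t^{10}$ has coefficient $3$ in $\beta_1\beta_2=[2][5]$ and coefficient $1$ in $P^0(\Sym^3M_1)$. For an abelian surface, $D'$ is $(1+t)^4[3]$ minus the Poincar\'e polynomial of $\Lambda^*(\C^4\otimes\mathrm{st})^{\mathfrak S_3}$, where $\mathrm{st}$ is the two dimensional irreducible representation. There are no invariants in $\Lambda^7$, so $t^7$ has coefficient $8$.

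\emph{The remaining cases.} Let $d=2(n_1+n_{m-1})$ be the degree of $\beta_1\beta_{m-1}$. We claim that
\[
\deg(D-\beta_1\beta_{m-1})\le d-4.
\]
For $m=3$ and $k\ge2$ this degree is at most $6n_1=d-(4k-2)$. For $m\ge4$, the term $a=m-1$ in \eqref{eq master} cancels the contribution of the stratum $M_{m-1}^s\times M_1$ to $P^0(M_m^s)-\beta_m$. The other singular strata, and the terms with $2\le a\le m-2$, contribute in degrees at most $2(n_2+n_{m-2})=d-4k(m-3)$. This proves the claim.

For a K3 surface, the coefficient of $t^{d-2}$ in $D$ is then the one in $[n_1][n_{m-1}]$, namely $2$. For an abelian surface, the four top coefficients of $D'$ are those of $(1+t)^4[n_1-2][n_{m-1}-2]$. The fourth of them belongs to the odd power $t^{d-7}$ and is at least $4+4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm purity}]
Suppose first that $(m,k)=(2,1)$. The claims about $M$ and $K$ follow from Theorems \ref{thm M} and \ref{thm K}. If $X$ is abelian, the Albanese map of $M_v$ restricts on $\Omega\cong T$ to multiplication by $2$, up to a translation. So $H^*(M_v)\to H^*(\Omega)$ is surjective, and Corollary \ref{cor surjective} shows that $H^*(M_v)$ is pure.

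Now let $(m,k)\ne(2,1)$ and let $X$ be a K3 surface. Take $j$ as in Lemma \ref{lem coefficients}(1). The coefficients in \eqref{eq IH1} are at most $22$, so by \eqref{eq master}
\[
\sum_i(-1)^ih^{1,2j+1}(H^i(M_m))\le20.
\]
On the other hand $H^2(M_m)\cong v^\perp$ has $h^{1,1}=21$ \cite{PR24}. The map $\Sym^{j+1}H^2(M_m)\to H^{2j+2}(M_m)$ is injective because $j+1\le n$ \cite[Proposition 5.16]{BL22}. Thus the term with $i=2j+2$ is at least $21$. Hence the even weight $2j+2$ occurs in some odd degree. So the odd cohomology is nonzero and purity fails.

Finally let $(m,k)\ne(2,1)$ and let $X$ be abelian. The even powers of $t$ have coefficient at most $4$ in $Q$. By Lemma \ref{lem coefficients}(2), the polynomial \eqref{eq master abelian} has a negative coefficient. So $H^*(K_v)^\Gamma$ is not pure, and by \eqref{eq Kunneth} neither is $H^*(M_v)$. The last property is deformation invariant. Applying \eqref{eq Kunneth} again, $H^*(K_v)$ is not pure for any abelian surface and any $v$ of this type.
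\end{proof}

\section{The range of the weights}

In this section $X$ is a K3 surface. A class of weight $l$ in degree $i$ is said to have \emph{defect} $i-l$. The defect of a variety $Y$, written $\delta(Y)$, is the largest defect occurring in $H_c^*(Y)$. It is additive on products. If $Y'\subset Y$ is closed, then
\[
\delta(Y)\le\max\{\delta(Y'),\delta(Y\smallsetminus Y')\},\qquad\delta(Y\smallsetminus Y')\le\max\{\delta(Y),\delta(Y')+1\}.
\]

\begin{proposition}\label{prop upper}
For every $m\geq 1$, the varieties $M_m^s$ and $M_m$ have defect at most $m-1$, and all weights in $H_c^*(M_m^s)$ and $H^*(M_m)$ are even.
\end{proposition}
\begin{proof}
We use induction on $m$, the case $m=1$ being clear.

Let $a<m$ and let $d_l$ be the defect of the ordered configuration space $\Conf_l(M_a^s)$. Then $d_1\le a-1$. The complement of $\Conf_{l+1}$ in $\Conf_l\times M_a^s$ consists of $l$ disjoint copies of $\Conf_l$. Therefore
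\[
d_{l+1}\le\max\{d_l+a-1,\ d_l+1\}.
\]
For $a\ge2$ this gives $d_2\le2a-2$. The same holds for $a=1$, because the restriction from $M_1\times M_1$ to the diagonal is surjective in cohomology. Hence $d_l\le al-2$ for all $l\ge2$.

Let $Y$ be a singular stratum of $M_m$, whose points have $l_a$ distinct stable summands in $M_a^s$. Ordering them gives a finite covering $Y'=\prod_a\Conf_{l_a}(M_a^s)\to Y$. If $\sum l_a\ge2$, the estimates above give $\delta(Y')\le\sum al_a-2\le m-2$. Otherwise $Y'=M_a^s$ with $a<m$, and again $\delta(Y')\le m-2$.

The $M_a^s$ are simply connected \cite{PR23} of dimension at least $4$, so $Y'$ is simply connected. By Lemma \ref{lem Tate}, the pullback of $\sH^{2i}(\sI)$ to $Y'$ is a sum of copies of $\Q(-i)$. It follows that $H_c^*(Y,\sI)$, and then $H^*(M_m^{sing},\sI)$, have defect at most $m-2$. Since $\IH^*(M_m)$ is pure, the exact sequence
\[
H^{i-1}(M_m^{sing},\sI)\to H_c^i(M_m^s)\to\IH^i(M_m)
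\]
gives $\delta(M_m^s)\le m-1$. All strata now have defect at most $m-1$, and so does $M_m$.

The same induction shows that all weights are even, provided $\IH^{odd}(M_m)=0$. Now $\sI[2n]$ is a direct summand of the BPS sheaf of $M_{(0,mh,m)}$ \cite{DHS}. By \cite[Theorem 1.1]{DHKSV}, the cohomology of the BPS sheaf of $M_{(0,mh,\chi)}$ does not depend on $\chi$. For $\chi=1$ it is the cohomology of a manifold of $K3^{[n]}$-type, shifted by $2n$, and this vanishes in odd degrees.
\end{proof}

To see that the bound is attained, we fix $m$ and let $k$ grow. We resolve the extension by zero of $\Q_{M_a^s}$, in the spirit of Getzler's treatment of configuration spaces \cite{Get99}.

\begin{lemma}\label{lem Harrison}
Fix $a\ge1$. In $\gr^0H_c^*(M_a^s)$, the part of defect $a-1$ has dimension $k^a/a+O(k^{a-1})$, and the remaining parts have total dimension $O(k^{a-1})$.
\end{lemma}
\begin{proof}
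For $1\le r\le a$ let $N_r$ be the disjoint union of the products $M_{a_1}\times\dots\times M_{a_r}$ with $a_i\ge1$ and $\sum a_i=a$. Let $\sigma_r\colon N_r\to M_a$ be the direct sum map, which is finite and $\mathfrak S_r$-invariant. Adding two adjacent entries gives $r$ maps $N_{r+1}\to N_r$. The alternating sums of their pullbacks define a complex
\[
\sigma_{1*}\Q\to\sigma_{2*}\Q\to\dots\to\sigma_{a*}\Q.
\]
Its stalk at $\bigoplus F_i^{\oplus r_i}$ is dual to the part of multidegree $(r_i)$ of the reduced bar complex of the polynomial ring in variables $x_i$.

The first Eulerian idempotents $\epsilon_r\in\Q[\mathfrak S_r]$ cut out of the bar complex the Harrison complex. For a polynomial ring its homology is the span of the variables, placed at $r=1$ \cite[\S4.5]{Lod}. The multidegree $(r_i)$ is that of a variable exactly when the sheaf is stable. So the Hodge sheaves $\sL^r:=\epsilon_r\sigma_{r*}\Q$ form a resolution of the extension by zero of $\Q_{M_a^s}$. We get a spectral sequence
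\[
E_1^{r-1,s}=\gr^0H^s(\sL^r)\ \Rightarrow\ \gr^0H_c^{r-1+s}(M_a^s).
\]
By \eqref{eq beta} and the discussion preceding it, $E_1^{r-1,s}$ has type $(0,s)$. Thus the column of $\sL^r$ contributes in defect $r-1$, and its total dimension is $O(k^r)$.

For $r=a$ we have $N_a=M_1^a$, and the dimension of the column is the trace of $\epsilon_a$ on $(\C^{k+2})^{\otimes a}$. The identity has coefficient $1/a$ in $\epsilon_a$, and any other permutation has trace $O(k^{a-1})$. So this trace is $k^a/a+O(k^{a-1})$. The differentials can cancel at most $O(k^{a-1})$ of it.
\end{proof}

\begin{proposition}\label{prop lower}
For fixed $m\ge2$, the part of defect $m-1$ in $\gr^1H^*(M_m)$ has dimension at least
\[
\frac{k^m}{m(m-1)}-O(k^{m-1}).
\]
\end{proposition}
\begin{proof}
Consider the spectral sequence of the filtration \eqref{eq pieces}. Its $a$-th column is
\[
\gr^0H_c^*(M_a^s)\otimes\gr^0H^*(M_{m-a}).
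\]
For $a<m$ the second factor is pure of dimension $k(m-a)^2+2$. By Lemma \ref{lem Harrison}, the column $a=m-1$ has a part of defect $m-2$ of dimension $k^m/(m-1)+O(k^{m-1})$. The column $a=m$ has dimension $k^m/m+O(k^{m-1})$, and all the other columns have dimension $O(k^{m-1})$.

A class can only be cancelled against a different column. So the part of defect $m-2$ in $\gr^0H^*(\sA)$ has dimension at least $k^m/(m(m-1))-O(k^{m-1})$. The spaces $\gr^0H^*(M_m)$ and $\gr^1\IH^*(M_m)$ have dimension $O(k)$, by \eqref{eq beta} and \eqref{eq IH1}. The claim now follows from \eqref{eq A0} and Corollary \ref{cor sequence general}, whose connecting map raises the defect by one.
\end{proof}

The weights of $H^i$ of a projective variety are at most $i$. Theorem \ref{thm weights} therefore follows from Propositions \ref{prop upper} and \ref{prop lower}.

\appendix
\section{The numbers \texorpdfstring{$h^{1,q}$}{h(1,q)} of intersection cohomology}

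We keep the setting of Section \ref{sec general}. The comparison with a primitive Mukai vector through the support map goes back to \cite{PR23,dCRS21}. The next statement can also be deduced from \cite{DHS,DHKSV}; we give a direct proof.

\begin{proposition}\label{prop appendix}
Let $m\ge2$ and $(m,k)\ne(2,1)$. Put $N=X^{[n]}$ if $X$ is a K3 surface and $N=X^\vee\times X^{[n-1]}$ if $X$ is abelian. Then $h^{1,q}(\IH^*(M_m))=h^{1,q}(N)$ for all $q$.
\end{proposition}
\begin{proof}
Let $Y=M_{(0,mh,\chi)}$ with $\chi\in\{1,m\}$. For $\chi=m$ this is $M_m$. For $\chi=1$ it is smooth and deformation equivalent to $N$ \cite[Theorems 0.1 and 8.1]{Yos01}. By Poincar\'e duality it suffices to show that the Hodge numbers $h^{2n-1,q}$ of $\IH^*(Y)$ do not depend on $\chi$.

Let $B$ be the space of curves of class $mh$, a smooth projective variety of dimension $n$, and let $f\colon Y\to B$ be the Fitting support map. By a theorem of Yuan \cite{Yuan}, the fibers of $f$ have dimension equal to the arithmetic genus $n$. Likewise, the fibers of the support map of $M_a$ have dimension $n_a$.

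We first show that the stalks of $Rf_*\sI_Y$ only have Hodge types with $p\le n$. This is clear for $\chi=1$. Let $\chi=m$, and consider a stratum of dimension $2d$, with $d=\sum n_{a_i}$. A curve can be written as $\sum r_iC_i$ in finitely many ways, so the stratum meets each fiber of $f$ in dimension at most $d$. By the support condition, $\sH^{2i}(\sI)$ vanishes on the stratum unless $i\le n-d$. Lemma \ref{lem Tate} and (H1) give $p\le i+d\le n$.

The non-integral curves form a closed subset $B'\subset B$ of codimension $2k(m-1)-1\ge3$. Over $B\smallsetminus B'$ the variety $Y$ is smooth, and it is a relative compactified Jacobian of integral locally planar curves. \'Etale locally on the base, the relative Hilbert scheme of sufficiently many points is a projective bundle over $Y$, and so it is smooth as well. The support theorem of Migliorini and Shende \cite[Theorem 1]{MS13} says that all summands in the direct image of such a smooth relative Hilbert scheme have full support. The same then holds for $Rf_*\sI_Y$ over $B\smallsetminus B'$.

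Over the locus of smooth curves, $f$ is a torsor under the relative Jacobian. Let $R^1$ be the variation of Hodge structure given by the first cohomology of these curves. The decomposition theorem gives
\[
Rf_*\sI_Y\cong\bigoplus_i\sI_B(\Lambda^iR^1)[-i]\ \oplus\ \mathcal N,
\]
where $\mathcal N$ is supported on $B'$. The first part does not depend on $\chi$. By (H1) and the bound on the stalks, $H^*(B,\mathcal N)$ only has types with $p\le n+\dim B'\le2n-3$. So it does not contribute to $h^{2n-1,q}$.
\end{proof}

\begin{thebibliography}{DHKSV26}

\bibitem[BL22]{BL22} B. Bakker and C. Lehn, \emph{The global moduli theory of symplectic varieties}, J. Reine Angew. Math. 790 (2022).

\bibitem[BG22]{BG} V. Bertini and F. Giovenzana, \emph{Hodge structure of O'Grady's singular moduli spaces}, arXiv:2203.07917.

\bibitem[CB03]{CB03} W. Crawley-Boevey, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. 325 (2003).

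\bibitem[Dav23]{Dav23} B. Davison, \emph{The integrality conjecture and the cohomology of preprojective stacks}, J. Reine Angew. Math. 804 (2023).

\bibitem[Dav24]{Dav24} B. Davison, \emph{Purity and 2-Calabi--Yau categories}, Invent. Math. 238 (2024).

\bibitem[DHKSV26]{DHKSV} B. Davison, L. Hennecart, T. Kinjo, O. Schiffmann and E. Vasserot, \emph{Hecke operators on symplectic surfaces and $\chi$-independence}, arXiv:2607.01355.

\bibitem[DHS22]{DHS} B. Davison, L. Hennecart and S. Schlegel Mejia, \emph{BPS Lie algebras for totally negative 2-Calabi--Yau categories and nonabelian Hodge theory for stacks}, arXiv:2212.07668.

\bibitem[dCM02]{dCM02} M. A. de Cataldo and L. Migliorini, \emph{The hard Lefschetz theorem and the topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).

\bibitem[dCRS21]{dCRS21} M. A. de Cataldo, A. Rapagnetta and G. Sacc\`a, \emph{The Hodge numbers of O'Grady 10 via Ng\^o strings}, J. Math. Pures Appl. 156 (2021).

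\bibitem[Dim04]{Dim} A. Dimca, \emph{Sheaves in topology}, Springer, 2004.

\bibitem[FM22]{FM22} C. Felisetti and M. Mauri, \emph{P=W conjectures for character varieties with symplectic resolution}, J. \'Ec. polytech. Math. 9 (2022).

\bibitem[FSY22]{FSY22} C. Felisetti, J. Shen and Q. Yin, \emph{On intersection cohomology and Lagrangian fibrations of irreducible symplectic varieties}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem[Get99]{Get99} E. Getzler, \emph{Resolving mixed Hodge modules on configuration spaces}, Duke Math. J. 96 (1999).

\bibitem[GS93]{GS93} L. G\"ottsche and W. Soergel, \emph{Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann. 296 (1993).

\bibitem[GKLR22]{GKLR} M. Green, Y.-J. Kim, R. Laza and C. Robles, \emph{The LLV decomposition of hyper-K\"ahler cohomology}, Math. Ann. 382 (2022).

\bibitem[KLS06]{KLS06} D. Kaledin, M. Lehn and Ch. Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. 164 (2006).

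\bibitem[LS06]{LS06} M. Lehn and Ch. Sorger, \emph{La singularit\'e de O'Grady}, J. Algebraic Geom. 15 (2006).

\bibitem[Lod98]{Lod} J.-L. Loday, \emph{Cyclic homology}, second edition, Springer, 1998.

\bibitem[LL97]{LL97} E. Looijenga and V. Lunts, \emph{A Lie algebra attached to a projective variety}, Invent. Math. 129 (1997).

\bibitem[Mau21]{Mau} M. Mauri, \emph{Intersection cohomology of rank two character varieties of surface groups}, arXiv:2101.04628.

\bibitem[MS13]{MS13} L. Migliorini and V. Shende, \emph{A support theorem for Hilbert schemes of planar curves}, J. Eur. Math. Soc. 15 (2013).

\bibitem[MRS18]{MRS18} G. Mongardi, A. Rapagnetta and G. Sacc\`a, \emph{The Hodge diamond of O'Grady's six-dimensional example}, Compos. Math. 154 (2018).

\bibitem[OG99]{OG99} K. O'Grady, \emph{Desingularized moduli spaces of sheaves on a K3}, J. Reine Angew. Math. 512 (1999).

\bibitem[OG03]{OG03} K. O'Grady, \emph{A new six-dimensional irreducible symplectic variety}, J. Algebraic Geom. 12 (2003).

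\bibitem[PR13]{PR13} A. Perego and A. Rapagnetta, \emph{Deformation of the O'Grady moduli spaces}, J. Reine Angew. Math. 678 (2013).

\bibitem[PR23]{PR23} A. Perego and A. Rapagnetta, \emph{Irreducible symplectic varieties from moduli spaces of sheaves on K3 and Abelian surfaces}, Algebr. Geom. 10 (2023); arXiv:1802.01182.

\bibitem[PR24]{PR24} A. Perego and A. Rapagnetta, \emph{The second integral cohomology of moduli spaces of sheaves on K3 and Abelian surfaces}, Adv. Math. 440 (2024).

\bibitem[Sai90]{Sai90} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).

\bibitem[Ver96]{Ver96} M. Verbitsky, \emph{Cohomology of compact hyperk\"ahler manifolds and its applications}, Geom. Funct. Anal. 6 (1996).

\bibitem[Wu21]{Wu} B. Wu, \emph{Hodge numbers of O'Grady 6 via Ng\^o strings}, arXiv:2105.08545.

\bibitem[Yos01]{Yos01} K. Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. 321 (2001).

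\bibitem[Yua23]{Yuan} Y. Yuan, \emph{Sheaves on non-reduced curves in a projective surface}, Sci. China Math. 66 (2023); arXiv:2111.10071.

\end{thebibliography}
\end{document}
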